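# A short proof of the Bastero–Ruiz interpolation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bastero and Ruiz characterized the pairs of rearrangement invariant spaces that interpolate between a weak-type endpoint and $L^\infty$. We prove their theorem by a cycle of three short implications, quoting only the scalar Hahn–Banach theorem. The main point is that one positive linear operator can witness a whole sequence of counterexamples. This removes both the closed graph theorem and the duality theory of function spaces from the argument. It also shows that completeness and the Fatou property are unnecessary.

## 1. The theorem

Let $I=(0,1]$ or $(0,\infty)$, with Lebesgue measure $m$. Functions are real, measurable, and identified almost everywhere. Write $\chi_t=\chi_{(0,t]}$, and let
$$f^*(t)=\inf\{\lambda\ge0:\ m\{|f|>\lambda\}\le t\}$$
be the nonincreasing rearrangement of $f$.

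An *r.i. class* is a set $X$ of functions with a functional $\|\cdot\|_X:X\to[0,\infty)$, extended by $\infty$ outside $X$, such that

* $\|\lambda f\|_X=|\lambda|\,\|f\|_X$ and $\|f\|_X=\|f^*\|_X$;
* $|g|\le|f|$ implies $\|g\|_X\le\|f\|_X$;
* $\phi_X(t):=\|\chi_t\|_X$ is positive and finite for every $t\in I$.

Every rearrangement invariant (r.i.) Banach or quasi-Banach space in the sense of [BR] is an r.i. class.

Fix r.i. classes $A_0,A_1,X_0,X_1$, and put $\phi_i=\phi_{A_i}$. An operator $T:A_0+L^\infty\to A_1+L^\infty$ is *admissible with bound $N$* if
$$\|Tu\|_{A_1}\le N\|u\|_{A_0}\quad(u\in A_0),\qquad \|Tv\|_\infty\le N\|v\|_\infty\quad(v\in L^\infty).$$
Define
$$Qf(t)=\frac{\|f\chi_t\|_{A_0}}{\phi_1(t)}\qquad(t\in I).$$

**Theorem.** *Suppose that $A_0$ is a normed space, that $X_0\subset A_0+L^\infty$, and that*
$$c^{-1}\phi_1\le\phi_0\le c\,\phi_1,\qquad b:=\|1/\phi_1\|_{A_1}<\infty$$
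*for some constant $c$. Then the following are equivalent.*

**(L)** *Every admissible linear operator is bounded from $X_0$ to $X_1$.*

**(M)** *There is $C$ such that $\|g\|_{X_1}\le C\|f\|_{X_0}$ whenever $f\in X_0$, $g\in A_1+L^\infty$ and*
$$\|g^*\chi_t\|_{A_1}\le\|f^*\chi_t\|_{A_0}\quad\text{for all }t\in I.$$

**(Q)** *There is $C$ such that $\|Qf\|_{X_1}\le C\|f\|_{X_0}$ for all nonnegative nonincreasing $f\in X_0$.*

Theorem 1 of [BR] is the case in which $A_0$ is a Banach space, the other three are quasi-Banach spaces, all four have the Fatou property, and $X_i$ is intermediate between $A_i$ and $L^\infty$. In their notation, (L) says that $(X_0,X_1)\in\mathcal{LI}(A_0,A_1;L^\infty)$, and (M) says that $(X_0,X_1)\in\mathcal M(A_0,A_1)$.

## 2. Previous proofs and what is new

The theorem of Bastero and Ruiz followed monotonicity theorems of Calderón [C] for $(L^1,L^\infty)$, of Lorentz and Shimogaki [LS] for $(L^p,L^\infty)$, and of Maligranda [M] for restricted weak type. The substantial part is to deduce (M) or (Q) from (L), since (L) concerns only linear operators and provides no uniform constant. I know two earlier routes.

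**The original proof** [BR, Proposition 2] builds a linear operator $T_f$ for each $f$. It uses almost norming functions from the associate space $A_0'$, which exist by the Lorentz–Luxemburg theorem. The closed graph theorem, applied on the space of admissible operators, makes the bound for $T_f$ independent of $f$. This gives (M). Condition (Q) is then obtained by proving an interpolation theorem for quasilinear operators and applying it to $Q$.

**The shortest alternative I know** treats $Q$ as a sublinear operator. It obtains $T_f$ from Kantorovich's vector-valued Hahn–Banach theorem and the order completeness of lattices of measurable functions. Linearization of this kind is due to Janson, Bukhvalov and Mastyło; see [AC, end of §2] and [H]. A related Hahn–Banach method appears in the theory of relative Calderón couples [CP, §4]. On this route the construction is delegated to the quoted theorem. The operator still depends on $f$, so a separate argument is still needed for the uniform constant.

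**The proof below** has no separate uniformity step. We apply the scalar Hahn–Banach theorem to $h\mapsto\|h^+\chi_r\|_{A_0}$, which makes the resulting functionals positive. Functionals chosen for different functions can then be added without cancellation. If (Q) fails, the single formula (4) gives an operator for which (L) fails.

| | Original proof | Vector-valued route | This proof |
|---|---|---|---|
| Linearization | Associate space, Lorentz–Luxemburg | Kantorovich's theorem, order completeness | Scalar Hahn–Banach |
| Uniform constant | Closed graph theorem | Separate argument | Same formula |
| Completeness or Fatou property | Used | Used in the usual uniformity arguments | Not used |

The new points are this one-step proof of (L) ⇒ (Q) and the resulting generality. None of the four spaces needs completeness or the Fatou property, and $A_1,X_0,X_1$ need no triangle or quasi-triangle inequality.

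The other ingredients are known. Step 1, the standard truncation in Step 2, and the use of dyadic scales in Step 3 all occur in [BR]. Summing counterexamples is the classical idea of condensation of singularities. A different explicit construction replaces the closed graph theorem for the couple $(L_0,L_q)$ in [CSZ, Theorem 2.1].

## 3. Proof of the theorem

If $h=u+v$ with $u\in A_0$ and $v\in L^\infty$, then $\|h\chi_t\|_{A_0}\le\|u\|_{A_0}+\phi_0(t)\|v\|_\infty$. Hence $Qh$ is finite. It is measurable, being a quotient of nondecreasing functions.

Since $h^*(t)\chi_t\le h^*\chi_t\le h^*$, every r.i. class $X$ satisfies
$$\phi_X(t)\,h^*(t)\le\|h^*\chi_t\|_X\le\|h\|_X.\tag{1}$$

### Step 1: (Q) ⇒ (M)

If $f,g$ are as in (M), then (1) with $X=A_1$ gives $g^*\le Q(f^*)$. Hence
$$\|g\|_{X_1}\le\|Q(f^*)\|_{X_1}\le C\|f\|_{X_0}.$$

### Step 2: (M) ⇒ (L)

Let $T$ be linear and admissible with bound $N$. Let $f\in X_0$, and put $F(s)=\|f^*\chi_s\|_{A_0}$.

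Given $s\in I$, write $f=u+v$ with $u=f\chi_{\{|f|>f^*(s)\}}$. The set $\{|f|>f^*(s)\}$ has measure at most $s$, so $u^*\le f^*\chi_s$ and $\|u\|_{A_0}\le F(s)$. By (1), $\|v\|_\infty\le f^*(s)\le cF(s)/\phi_1(s)$. Applying (1) to $Tu$ gives
$$(Tf)^*(s)\le (Tu)^*(s)+\|Tv\|_\infty\le (1+c)N\,\frac{F(s)}{\phi_1(s)}.\tag{2}$$
Since $F(s)\le F(t)$ for $s\le t$, it follows that
$$\|(Tf)^*\chi_t\|_{A_1}\le(1+c)bN\,F(t).$$
Apply (M) to the functions $(1+c)bNf$ and $Tf$. This gives $\|Tf\|_{X_1}\le (1+c)bNC\|f\|_{X_0}$.

### Step 3: (L) ⇒ (Q)

Suppose (Q) fails. Choose $f_n\ge0$ in $X_0$ with
$$\|Qf_n\|_{X_1}>4^n\|f_n\|_{X_0}\qquad(n\ge1),$$
where the left side may be infinite.

For each $r\in I$ of the form $2^k$, $k\in\mathbb Z$, the functional $p_r(h)=\|h^+\chi_r\|_{A_0}$ is finite and sublinear on $A_0+L^\infty$. By Hahn–Banach there are linear functionals $\ell_{n,r}\le p_r$ with $\ell_{n,r}(f_n)=p_r(f_n)$. Applying the inequality to $h$ and to $-h$ gives
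$$-\|h^-\chi_r\|_{A_0}\le\ell_{n,r}(h)\le\|h^+\chi_r\|_{A_0}.\tag{3}$$
Thus $\ell_{n,r}$ is positive and $|\ell_{n,r}(h)|\le\|h\chi_r\|_{A_0}$.

For $t\in I$ put $\bar t=2^{\lceil\log_2t\rceil}$, so that $\bar t\in I$ and $t\le\bar t<2t$. Define
$$Th(t)=\frac1{\phi_1(t)}\sum_{n\ge1}2^{-n}\,\ell_{n,\bar t}(h).\tag{4}$$
The series converges absolutely, and its sum is constant on each interval $(2^{k-1},2^k]$. So $Th$ is measurable, $T$ is linear, and
$$|Th(t)|\le\frac{\|h\chi_{\bar t}\|_{A_0}}{\phi_1(t)}.$$
The triangle inequality in $A_0$ gives $\phi_0(\bar t)\le2\phi_0(t)$. Therefore
$$\|Th\|_{A_1}\le b\|h\|_{A_0},\qquad\|Th\|_\infty\le2c\|h\|_\infty,$$
and $T$ is admissible.

For $h=f_n$, every term of (4) is nonnegative. Keeping only the $n$-th term gives
$$Tf_n(t)\ge2^{-n}\frac{\|f_n\chi_{\bar t}\|_{A_0}}{\phi_1(t)}\ge2^{-n}Qf_n(t).$$
Hence $\|Tf_n\|_{X_1}>2^n\|f_n\|_{X_0}$ for every $n$, and (L) fails. ∎

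## 4. Complements

The theorem is now proved. The same three steps also give the statements that accompany it in [BR].

**All functions.** Step 3 does not use the monotonicity of the $f_n$, and $Qf=Q|f|$. So the three conditions are also equivalent to the boundedness of $Q$ on all of $X_0$.

**Constants.** Let $C_M$ and $C_Q$ be the best constants in (M) and (Q). Let $C_L$ be the supremum of $\|T\|_{X_0\to X_1}$ over linear operators admissible with bound $1$. Then
$$C_M\le C_Q,\qquad C_L\le(1+c)b\,C_M,\qquad C_Q\le\max(b,2c)\,C_L.$$
The first two inequalities are Steps 1 and 2. For the third, construct (4) with every $f_n$ equal to a given $f\ge0$, so that $Tf\ge Qf$. In particular, the uniform interpolation estimate that [BR] takes from the closed graph theorem is a consequence of the proof.

**Quasilinear operators.** Step 2 uses only the following property of $T$: for all $u\in A_0$ and $v\in L^\infty$ there is $w$ with
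$$|T(u+v)|\le|w|+N\|v\|_\infty,\qquad\|w\|_{A_1}\le N\|u\|_{A_0}.\tag{5}$$
Indeed, (2) then holds with middle expression $w^*(s)+N\|v\|_\infty$.

If $T$ is admissible with bound $N$ and $|T(f+g)|\le K(|Tf|+|Tg|)$, then (5) holds with $w=KTu$ and with $KN$ in place of $N$. Since linear operators are quasilinear, (L) is equivalent to the interpolation property for quasilinear operators.

**Lipschitz operators.** Let $I=(0,1]$, so that $L^\infty\subset A_0$. Consider maps $T$ with $T0=0$ that are Lipschitz from $A_0$ to $A_1$ and from $L^\infty$ to $L^\infty$. The Lipschitz interpolation property, as defined in [BR], says that every such $T$ maps $X_0$ into $X_1$. These maps satisfy (5) with $w=T(u+v)-Tv$. So (M) implies this property, with no order continuity assumption on $A_0$.

For the converse, assume as in [BR] that $X_0$ has the Fatou property and a quasi-triangle constant $\kappa\ge1$. If (Q) fails, let $T$ be the positive operator (4). Rescaling a subsequence of $(f_n)$ gives $g_k\ge0$ with
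$$\|g_k\|_{X_0}\le(2\kappa)^{-k},\qquad\|Tg_k\|_{X_1}\ge k.$$
The partial sums of $g=\sum_{k\ge1} g_k$ have quasi-norm at most $1$, so $g\in X_0$. But $Tg\ge Tg_k\ge0$ for every $k$, so $Tg\notin X_1$. Thus the Lipschitz interpolation property fails.

## References

[AC] E. Avni and M. Cwikel, *Calderón couples of $p$-convexified Banach lattices*, arXiv:1107.3238.

[BR] J. Bastero and F. J. Ruiz, *Interpolation of operators when the extreme spaces are $L^\infty$*, Studia Math. 104 (1993), 133–150; arXiv:math/9201226. Numbering follows the arXiv version.

[C] A. P. Calderón, *Spaces between $L^1$ and $L^\infty$ and the theorem of Marcinkiewicz*, Studia Math. 26 (1966), 273–299.

[CP] M. Cwikel and J. Peetre, *Abstract $K$ and $J$ spaces*, J. Math. Pures Appl. 60 (1981), 1–50.

[CSZ] L. Cadilhac, F. Sukochev and D. Zanin, *Lorentz–Shimogaki–Arazy–Cwikel theorem revisited*, arXiv:2009.02145.

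[H] K.-P. Ho, *Interpolation of sublinear operators which map into Riesz spaces and applications*, Proc. Amer. Math. Soc. 147 (2019), 3479–3492.

[LS] G. G. Lorentz and T. Shimogaki, *Interpolation theorems for the pairs of spaces $(L^p,L^\infty)$ and $(L^1,L^q)$*, Trans. Amer. Math. Soc. 159 (1971), 207–221.

[M] L. Maligranda, *A generalization of the Shimogaki theorem*, Studia Math. 71 (1981), 69–83.
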